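\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Short relations between conjugates of a Pisot number]
{An elementary approach to short additive relations between
conjugates of a Pisot number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R06, 11R09}
\keywords{Pisot numbers, additive relations, norm inequalities}

\begin{abstract}
Dubickas, Hare and Jankauskas proved that $(1+\sqrt{3+2\sqrt5})/2$ is the only
Pisot number having four distinct conjugates with
$\al_1\pm\al_2\pm\al_3\pm\al_4=0$. Their proof uses a computer search through
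nearly two million Pisot numbers of degree up to $18$. We show, without a
computer, that any further example would have degree $8$, $9$, $10$ or $12$ and
would not be totally real. This leaves about three per cent of their list. We do
not eliminate that last part of the search, so our proof of the full theorem is
not self-contained. For their theorem on three term relations we give a short
and complete proof by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real algebraic integer $\al>1$ is called a \emph{Pisot number} if each of its
other conjugates has modulus less than $1$. Multiplicative relations between
these conjugates are well understood. Smyth \cite{smy1} showed that no three of
them have equal modulus, and Mignotte \cite{mig} that they satisfy only trivial
multiplicative relations.

On the additive side, Dubickas and Smyth \cite{DS} asked whether two non-real
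conjugates can share their imaginary part, and whether four conjugates can share
their real part. Either configuration would solve the first of the equations
\begin{equation}\label{four}
\al_1+\al_2=\al_3+\al_4,\qquad \al_1=\al_2+\al_3+\al_4,\qquad
\al_1+\al_2+\al_3+\al_4=0
\end{equation}
in non-real conjugates. They also noticed that the first equation is solved by
the conjugates of
\[
\al_*=\frac{1+\sqrt{3+2\sqrt5}}{2},
\]
that is, by the roots of $x^4-2x^3+x-1$, two of which are real. Both questions
were answered in the negative by the main result of \cite{DHJ}.

\begin{theorem}[Dubickas, Hare and Jankauskas]\label{main}
If four distinct conjugates of a Pisot number $\al$ satisfy one of the equations
\eqref{four}, then it is the first equation, and $\al=\al_*$.
\end{theorem}

Put $\tau=(1+\sqrt5)/2$ and $d=\deg\al$. The proof in \cite{DHJ}, which is the
only one we know, combines Mignotte's theorem with a height bound of Beukers and
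Zagier \cite{BZ} to get $\tau^{d/8}\le\al<3$, and so $d\le18$. The
$1\,955\,183$ Pisot numbers in this range are then listed by a distributed
computation of $13.64$ CPU days, and sieved. We prove the following by hand.

\begin{theorem}\label{reduce}
Suppose that four distinct conjugates of a Pisot number $\al$ of degree $d$
satisfy one of the equations \eqref{four}. Then either it is the first equation
and $\al=\al_*$, or
\[
d\in\{8,9,10,12\},\qquad \tau^{d/8}<\al<3,
\]
and $\al$ is not totally real.
\end{theorem}

This falls short of a self-contained proof of Theorem~\ref{main}. \emph{For the
four remaining degrees we rely on the search in \cite{DHJ}, which we have neither
replaced nor repeated.} According to the tables in that paper, these degrees
account for $58\,373$ numbers, and the enumeration for degree $12$ takes about
eleven minutes on one machine. So we dispense with the distributed computation
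and with the theorems of Mignotte and of Beukers and Zagier, at the price of a
longer argument by hand. The only substantial result quoted in that argument is
Wielandt's theorem on permutation groups of degree twice a prime.

The second theorem of \cite{DHJ} was also proved with the help of
computer-generated tables. Here our method needs no computation at all.

\begin{theorem}[Dubickas, Hare and Jankauskas]\label{three}
If three distinct conjugates of a Pisot number $\al$ have sum zero, then
$\al^3=\al+1$. The equation $\al_1=\al_2+\al_3$ has no solution in distinct
conjugates of a Pisot number.
\end{theorem}

Our main tool is the comparison of $1/z$ with $\bar z$ near the unit circle.
This idea comes from the work of Zagier \cite{zag}, H\"ohn and Skoruppa
\cite{HS}, and Beukers and Zagier \cite{BZ}. It was extended to totally real
sums by Samuels \cite{sam}; see also \cite{GIP}. We use it in a form that treats
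the one large conjugate separately, and combine it with a count of overlapping
relations. Counts of this kind appear in \cite{DHJ} and \cite{BDJ1}.

Section~\ref{aux} contains the basic estimate, and Section~\ref{sec3} the proof
of Theorem~\ref{three}. In Section~\ref{sec4} we prove Theorem~\ref{reduce}
except for the degrees $15$ and $16$. These are treated in Section~\ref{sec5},
which closes with the exact statement that we take from \cite{DHJ}.

\section{Auxiliary lemmas}\label{aux}

Throughout, $\al$ is a Pisot number with conjugates $\al_1,\dots,\al_d$, and $G$
is the Galois group of its minimal polynomial. We write
\[
H=H(\al)=\al^2(\al^2-1).
\]
For $\ga$ in the splitting field, $\|\ga\|$ denotes the geometric mean of
$|\sigma\ga|$ over $\sigma\in G$. Thus $\|\ga\|\ge1$ if $\ga$ is a non-zero
algebraic integer.

A \emph{list} $x_1,\dots,x_n$ consists of $n$ distinct conjugates of $\al$, each
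taken with a sign. It is \emph{outer} if it contains $\pm\al$, and \emph{inner}
otherwise. The proportion of $\sigma\in G$ that send a given list to an outer one
is $n/d$. An \emph{$n$-term relation} is a list with sum zero, considered up to
order and a common sign.

The first lemma is a standard observation; compare \cite{smy2}.

\begin{lemma}\label{length}
If $\sum k_i\al_i=0$ with $k_i\in\Z$ and $k_j\ne0$, then
$\al|k_j|<\sum_{i\ne j}|k_i|$. In particular, an $n$-term relation forces
$\al<n-1$, and there are no two term relations.
\end{lemma}

\begin{proof}
Apply an automorphism sending $\al_j$ to $\al$.
\end{proof}

Put $\varphi(x)=x-1/x$. For $x,y>1$ we have
\begin{equation}\label{super}
\varphi(xy)-\varphi(x)-\varphi(y)=\frac{(x-1)(y-1)(xy-1)}{xy}>0 .
\end{equation}
Also $|1/z-\bar z|=\varphi(1/|z|)$ for $0<|z|<1$. So, if $z_1,\dots,z_n$ are
non-zero points of the open unit disc and $m=|z_1\cdots z_n|$, then
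\begin{equation}\label{basic}
\Bigl|\sum_{i=1}^n\bigl(1/z_i-\bar z_i\bigr)\Bigr|\le\frac1m-m,
\end{equation}
with strict inequality for $n\ge2$. Two such points with sum $u$ and product
$\be$ satisfy
\begin{equation}\label{pair}
|u-\bar u\be|<1-|\be|^2,\qquad |u|<1+|\be| .
\end{equation}
Here the first inequality is \eqref{basic}, and it implies the second.

\begin{lemma}\label{key}
Let $x_1,\dots,x_n$, where $n\ge2$, be a list with real sum $s$ and product $r$.
Let $m$ be the product of those $|x_i|$ that are less than $1$, and consider the
algebraic integer
\[
\Delta=r^3\bigl(x_1^{-1}+\dots+x_n^{-1}-s\bigr).
\]
\begin{itemize}
\item[$(i)$] For an inner list, $|\Delta|\le m^2(1-m^2)\le1/4$.
\item[$(ii)$] For an outer list,
\[
|\Delta|\le F(\al,m):=\al^2m^2(\al-m)(1+\al m)\le\max(2,H).
\]
The function $F$ increases in both variables when $\al\ge\sqrt2$, and
$F\le Hm^2$ when $\al\ge1+\sqrt2$.
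\item[$(iii)$] If $s$ is totally real, then
$\|\Delta\|^{d/n}\,4^{d/n-1}\le\max(2,H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $s=\sum\bar x_i$, part $(i)$ follows from \eqref{basic}. For an outer
list, the term $\pm\al$ contributes a further $\varphi(\al)$, so
\[
|\Delta|\le\al^3m^3\bigl(\varphi(\al)+\varphi(1/m)\bigr)=F(\al,m).
\]
This increases with $\al$. Its derivative in $m$ is
$\al^3m(3m\varphi(\al)+2-4m^2)$, which is positive on $(0,1]$ if
$\al\ge\sqrt2$. The rest of $(ii)$ follows from $F(\al,1)=H$, $H(\sqrt2)=2$ and
\[
Hm^2-F=\al^2m^2(1-m)(\al^2-1-\al-\al m).
\]
For $(iii)$, apply $(i)$ and $(ii)$ to all images of the list under $G$ and take
the geometric mean.
\end{proof}

The remaining lemmas concern the Galois action. We shall use the fact that the
orbits of a Sylow $p$-subgroup of $G$ have lengths divisible by the $p$-part
of $d$. Let $V$ be the $\Q$-span of the conjugates. If $\sigma\in G$ has prime
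order $p$, we write $\hat y$ for the class of $y\in V$ modulo the elements fixed
by $\sigma$. These classes form a vector space over $\Q(\zeta)$, where
$\zeta=e^{2\pi i/p}$ acts as $\sigma$.

Part $(i)$ of the next lemma is due to Kurbatov \cite{kurb}, and part $(ii)$ is
from \cite{BDJ2}. We include the short proofs.

\begin{lemma}\label{prime}
Let $p$ be a prime.
\begin{itemize}
\item[$(i)$] If $d=p$, there is no $n$-term relation with $n<p$.
\item[$(ii)$] If $d>1$ is a power of $p$ and $\sum k_i\al_i=0$ with $k_i\in\Z$,
then $p\mid\sum k_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, take a $p$-cycle $\sigma\in G$ and write the relation as
$A(\sigma)\al=0$, where $\deg A<p$. As $A$ has fewer than $p$ terms,
$A(\zeta)\ne0$. Hence $\hat\al=0$, which is false.

For $(ii)$, let $\Lambda=\sum\Z\al_i$. A Sylow $p$-subgroup of $G$ fixes a
non-zero element of the $p$-group $\operatorname{Hom}(\Lambda,\Z/p\Z)$. The
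subgroup is transitive, so this homomorphism takes the same non-zero value at
every $\al_i$.
\end{proof}

For $d=6$, the next lemma also follows from the classification in \cite{BDJ1}.

\begin{lemma}\label{twop}
Suppose that $d=2p$, where $p\in\{3,7\}$, and that there is a four term relation.
Then the conjugates can be split into $p$ two term lists with a common sum $u$,
where $u^2\in\Q$.
\end{lemma}

\begin{proof}
A Sylow $p$-subgroup $P$ has two orbits of length $p$. As $P$ is not a union of
two proper subgroups, some $\sigma\in P$ moves both orbits. Then
$\sigma=\sigma_1\sigma_2$ is a product of two disjoint $p$-cycles. Choose $a$ in
the first cycle and $b$ in the second. The relation reads
\[
A(\sigma)a=B(\sigma)b,
\]
where $A,B$ have degree less than $p$ and $n_A,n_B$ non-zero coefficients, all
$\pm1$, with $n_A+n_B=4$. Since $p\nmid4$, the numbers $A(\zeta)$ and $B(\zeta)$
are not both zero. Since $\hat a,\hat b\ne0$, neither is zero, and
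$\hat b=\kappa\hat a$ with $\kappa=A(\zeta)/B(\zeta)$.

Suppose first that the two cycles are blocks for $G$. We have
$\sigma_1\notin G$, because otherwise $A(\sigma)a=B(\sigma)b$ would be fixed by
$\sigma_1$, giving $A(\zeta)\hat a=0$. So $P=\langle\sigma\rangle$. By the
Frattini argument, some $g\in G$ normalizes $P$ and swaps the blocks. Passing to
an odd power, we may assume that the order of $g$ is a power of $2$. Then
$g\sigma g^{-1}=\sigma^{\pm1}$, as $p\equiv3\pmod4$. Take $b=ga$. Now $g^2$ is
$\Q(\zeta)$-linear, has finite order, and multiplies $\hat a$ by $\kappa^2$ or by
$\kappa\bar\kappa$. Hence $|A(\zeta^j)|=|B(\zeta^j)|$ for $0<j<p$. Summing the
squares gives
\[
pn_A-A(1)^2=pn_B-B(1)^2 .
\]
This excludes $\{n_A,n_B\}=\{1,3\}$, since $p-1\notin\{3p-1,3p-9\}$. So, up to
factors $\pm x^j$, the polynomials are $1+\eps x^k$ and $1+\eps x^l$ with the
same sign $\eps$. Equality of the moduli at $\zeta$ gives $k\equiv\pm l\pmod p$,
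whence $\kappa=\pm\zeta^h$ for some $h$. Thus $u=b\mp\sigma^ha$ is fixed by
$\sigma$, and the powers of $\sigma$ give the $p$ lists. Moreover, $pu$ is the
sum or the difference of the two block sums, so $u^2\in\Q$.

Now suppose that the cycles are not blocks. The group $G$ is not doubly
transitive. Otherwise, averaging the relation over the stabilizer of one of its
conjugates $\al_i$ would give $\al_i+K(T-\al_i)/(d-1)=0$, where $T$ is the trace
and $K$ is an integer with $|K|\le3$, and $\al_i$ would be rational. By
Wielandt's theorem \cite{wie}, a primitive group of degree $2p$ is doubly
transitive unless $2p-1$ is a square. So $G$ is imprimitive. Blocks of size $p$
would be the cycles of $\sigma$. Hence the blocks have size $2$, and we may take
them to be $\{\sigma^ja,\sigma^jb\}$.

Swapping the two points of every block splits the permutation module $\Q^d$ into
eigenspaces $M^+$ and $M^-$, which are $G$-modules of dimension $p$. Under
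$\sigma$, the space $M^-$ is the sum of a line and an irreducible module of
dimension $p-1$. The line is not $G$-stable, since the cycles are not blocks. So
$M^-$ is irreducible under $G$. It is not a constituent of $M^+$, which is
reducible. The kernel of $\Q^d\to V$ does not contain $M^-$, as $a\ne b$, and
therefore it lies in $M^+$. Hence $B=-A$ and $\kappa=-1$. So $u=a+b$ is fixed by
$\sigma$, and $u=T/p$.
\end{proof}

\section{Proof of Theorem~\ref{three}}\label{sec3}

Let $x_1+x_2+x_3=0$ be a relation. Then $\al<2$ and $H<12$. The number
$\Delta=-r^2(x_1^2+x_1x_2+x_2^2)$ is non-zero, because $x_1/x_2$ has a conjugate
of modulus greater than $1$. Lemma~\ref{key} gives $4^{d/3-1}<12$, so $d\le8$.
Lemma~\ref{prime} leaves only $d=3$ and $d=6$, and it excludes
$\al_1=\al_2+\al_3$ when $d=3$.

Let $d=6$. Two different three term relations share at most one conjugate.
Otherwise their sum or difference would have non-zero coefficients of absolute
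values $(1,1)$, $(2,1,1)$ or $(2)$, contrary to Lemma~\ref{length}. So each
conjugate lies in at most two relations, and there are at most four relations.
This excludes $\al_1=\al_2+\al_3$, whose images under $G$ have six different
left-hand sides. If $\al_1+\al_2+\al_3=0$, then summing over $G$ shows that the
trace is zero. Thus the other three conjugates also have sum zero. No third
triple has sum zero, so $G$ permutes these two triples.

In both degrees, the triple containing $\al$ is the set of roots of a real
polynomial
\[
(x-\al)(x^2+\al x+\mu)=x^3+qx-R,\qquad q=\mu-\al^2,\quad R=\al\mu .
\]
The quadratic factor is positive at $-1$, so $0<\al-1<\mu<1$. We have
$1\le R<2$, since the norm of $\al$ is a non-zero integer. Also
$\al^2<\al+R<1+\mu+R$. Therefore
\[
-1\le R^2-R-1<R^2+q=\mu-\al^2(1-\mu^2)<1 .
\]
When $d=6$, the coefficients $q',R'$ of the second triple satisfy
$|q'|<1-|R'|^2$, by \eqref{basic}. So in both degrees all conjugates of the
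algebraic integer $R^2+q$ have modulus less than $1$, and $q=-R^2$.

If $d=3$, then $R=1$ and the polynomial is $x^3-x-1$. If $d=6$, then $R$ is a
quadratic integer in $(1,2)$ with $|R'|<1$. Then $R'=\pm1/R$ and $R+R'\in\Z$,
which forces $R=\tau$. But $x^3-\tau^2x-\tau$ vanishes at $-1$, which is not a
conjugate of $\al$. \qed

\section{Beginning of the proof of Theorem~\ref{reduce}}\label{sec4}

Let $x_1+x_2+x_3+x_4=0$ be a relation. Then $\al<3$ and $H<72$. Moreover,
\[
\Delta=r^2(x_1+x_2)(x_1+x_3)(x_1+x_4)\ne0,
\]
because there are no two term relations. Lemma~\ref{key} yields
\begin{equation}\label{bound}
4^{d/4-1}\le\max(2,H)<72 .
\end{equation}
So $d\le16$, and $d$ is not prime, by Lemma~\ref{prime}.

The lower bound for $\al$ is a special case of the bound in \cite{BZ}, and is
quickly recovered. The maximum of $\varphi(x)x^{-\sqrt5}$ on $[1,\infty)$ is at
$x=\tau$, so $\varphi(x)\le(x/\tau)^{\sqrt5}$. Put $\ga=\sum1/x_i$. By
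\eqref{super} and \eqref{basic}, $|\ga|<\varphi(1/|r|)$ for an inner relation and
$|\ga|<\varphi(\al^2/|r|)$ for an outer one. As $r$ and $r\ga$ are non-zero
algebraic integers,
\[
1\le\|r\ga\|\,\|r\|^{\sqrt5-1}<\bigl(\al^{8/d}/\tau\bigr)^{\sqrt5},
\]
that is, $\al>\tau^{d/8}$.

\subsection*{Degree $4$}
Let $f$ be the minimal polynomial of $\al$. The second equation in \eqref{four}
is impossible, since it makes $2\al_1$ equal to the trace.

For the first equation we shorten the argument of \cite{DHJ}. We may take
$\al_1=\al$. The common value of the two sides is half the trace and an algebraic
integer. It lies in $(0,2)$, so it equals $1$. Hence $f=(y+\be)(y+\be')$, where
$y=x^2-x$, $\be=\al(1-\al)\in(-2,0)$ and $\be'=\al_3\al_4$. Both $\be+\be'$ and
$\be\be'$ are integers. Since $x^2-x+\be'$ is positive at $x=1$, we have
$0<\be'<1$. This forces $\be\be'=-1$ and then $\be+\be'=-1$. So
$f=y^2-y-1=x^4-2x^3+x-1$, and $\al=\al_*$.

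For the third equation, write $f=(x-\al)(x^3+\al x^2+tx+\mu)$, where $t,\mu$ are
real and $|\mu|<1$. Applied to the roots of the cubic factor, \eqref{basic} gives
\begin{equation}\label{cubic}
|t-\al\mu|<1-\mu^2 .
\end{equation}
With $A=\al-\mu$, it follows that
\[
0<f(-1)=(1+\al)(1-\al+t-\mu)<(1+\al)(1-\mu)(2-A).
\]
In particular, $A<2$. The non-zero integer $\al\mu=-f(0)$ is positive, since
$\mu<0$ would give $\al+|\mu|<2$ and so $\al|\mu|<1$. Therefore
$(1+\al)(1-\mu)=A+1-\al\mu\le A$, and $0<f(-1)<A(2-A)\le1$. This is impossible
for an integer.

\subsection*{Degrees $6$ and $14$}
Take $u$ from Lemma~\ref{twop}. It is the sum of an inner list, so $|u|<2$. It is
also the sum of an outer list, so $\re u\ne0$ and $\al<1+|u|$. Hence
$u^2\in\{1,2,3\}$. An inner two term list with sum $u$ and product $\be$ has
$\Delta=u\be^2(1-\be)$, so $\|\Delta\|\ge|u|$. Lemma~\ref{key} with $n=2$ now
gives the contradiction
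\[
16|u|^3\le4^{p-1}|u|^p\le H(1+|u|)=|u|(1+|u|)^2(2+|u|)\le12|u|^3 .
\]

\subsection*{Totally real numbers}
Suppose that $d\ge8$ and that $u=x_1+x_2$ is totally real. Let $\Delta'$ and
$\Delta''$ belong to the lists $x_1,x_2$ and $x_3,x_4$. Each has the form
$\pm u\be^2(1-\be)$, and is non-zero because each list has an inner image.
Lemma~\ref{key} gives $4^{d/2-1}\le H<72$, so $d=8$ and $\al>2.9$. If one of the
two lists is outer, then by \eqref{pair} the other has $m>|u|-1>\al-2>0.9$. In
that case $|\Delta'\Delta''|<72\cdot0.81\cdot0.19<12$. This applies to half of
the images under $G$, and for the other half the bound is $1/16$. Thus
$\|\Delta'\Delta''\|<1$, a contradiction.

It remains to exclude $d=15$ and $d=16$.

\section{Large degrees and the end of the proof of
Theorem~\ref{reduce}}\label{sec5}

Let $d\in\{15,16\}$. By \eqref{bound}, $\al>5/2$, so all of
Lemma~\ref{key}\,$(ii)$ applies.

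\begin{lemma}\label{overlap}
Two different four term relations share at most one conjugate.
\end{lemma}

\begin{proof}
Suppose that they share at least two, and arrange that their signs agree at one
of these. If the signs disagreed at another, Lemma~\ref{length} applied to the
sum of the relations would give $2\al<4$. So they agree at all the shared
conjugates. There are exactly two of these, since the difference of the relations
cannot have just two terms. We obtain a six term list with
\[
x_1+y_1=x_2+y_2=x_3+y_3=u .
\]
Put $\be_j=x_jy_j$. The relation $x_i,y_i,-x_j,-y_j$ has
$\Delta_{ij}=u\be_i^2\be_j^2(\be_j-\be_i)$. Let
$\Theta=\Delta_{12}\Delta_{13}\Delta_{23}\ne0$. For an inner six term list,
$|\Theta|\le2^{-6}$. We show that $|\Theta|<2^9$ for an outer one. As
$6/d\le2/5$, this gives the contradiction $\|\Theta\|<1$.

Say $x_1=\pm\al$ and $b=|\be_2|\ge c=|\be_3|$. By \eqref{pair},
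$\al<1+|u|<2+c$. If $|u|\le\sqrt3$, then $H<49$ and
\[
|\Theta|\le H^2(bc)^4\bigl(1-(bc)^2\bigr)<49^2\cdot\tfrac4{27}<2^9 .
\]
If $|u|>\sqrt3$, put $w_j=1-\be_j\bar u/u$ for $j=2,3$. By \eqref{pair},
\[
|u||w_j|<1-|\be_j|^2=1-|1-w_j|^2\le2\re w_j .
\]
So $|\arg w_j|<\pi/6$, and hence $|w_2-w_3|\le\max(|w_2|,|w_3|)$. This gives
$|u||\be_2-\be_3|\le1-c^2$, and so $|\Delta_{23}|\le c^2(1-c^2)$. Writing
$c=1-t$ and using $1-x\le e^{-x}$, we find
\begin{align*}
|\Theta|&\le H(2+c)\,F(2+c,c)\,c^2(1-c^2)\\
&=2(1-c)\,c^4(1+c)^4(2+c)^4(3+c)\\
&\le10368\,t\,e^{-91t/12}\le\frac{10368\cdot12}{91e}<504 .\qedhere
\end{align*}
\end{proof}

From now on we consider only the relations in one $G$-orbit. If each conjugate
lies in $k$ of them, then there are $kd/4$ in all, and
\begin{equation}\label{orbit}
\prod|\Delta|\ge1,
\end{equation}
the product being over the orbit. Each of the $k$ outer relations can be written
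as $\al=a+b+c$. By Lemma~\ref{overlap}, these involve $3k$ distinct conjugates
besides $\al$, which we call the \emph{neighbours}.

For $|z|<1$ we have
\begin{equation}\label{disc}
|1-z^2|^2=(1+|z|^2)^2-4(\re z)^2\le4-4(\re z)^2 .
\end{equation}
Since $(\re a)^2+(\re b)^2+(\re c)^2\ge\al^2/3$, the inequality of the means
gives
\begin{equation}\label{triple}
|(1-a^2)(1-b^2)(1-c^2)|\le(4-4\al^2/9)^{3/2}.
\end{equation}
So the positive integer $D=\prod_i|1-\al_i^2|$ satisfies
\begin{equation}\label{D}
D<8\,(4-4\al^2/9)^{3k/2}\,2^{d-1-3k}.
\end{equation}

\subsection*{Degree $15$}
Here $4\mid k$ and $3k\le14$, so $k=4$ and there are eleven inner relations.
Since $32(5/9)^6<1$, inequality \eqref{D} gives $\al^2<31/4$, and so $H/4<13.1$.
The two small conjugates that are not neighbours lie in at most eight relations.
Hence three inner relations consist of neighbours only. Let $m_1,m_2,m_3$ be
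their values of $m$, and let $M$ be the product of the moduli of all the
neighbours. Then $M^3\le m_1m_2m_3$, and the outer relations contribute at most
$H^4M^2$ to \eqref{orbit}. As $x^4(1-x)^3\le4^43^3/7^7$ on $[0,1]$,
\[
\prod|\Delta|\le H^4\,4^{-8}\prod_{j=1}^3m_j^{8/3}(1-m_j^2)
\le\frac{27\,(H/4)^4}{7^7}<\frac{27\cdot13.1^4}{7^7}<1,
\]
a contradiction.

\subsection*{Degree $16$ with $k\ge2$}
Now $H\ge64$, so $\al>35/12$ and $4-4\al^2/9<2/9$. For $k\ge3$, inequality
\eqref{D} gives $D<512\,(2/9)^{9/2}<1$.

Let $k=2$. Take the eight relations as the vertices of a graph and the sixteen
conjugates as its edges. The graph is simple, $4$-regular and edge-transitive. If
each edge lies in $t$ triangles, then $3\mid16t$, so $t=0$ or $t=3$. In the second
case every component would be $K_5$, which is impossible. So there are no
triangles, and the graph is $K_{4,4}$. Complex conjugation fixes the edge $\al$.

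Suppose that it swaps the ends of this edge. Then it swaps the two sides of
$K_{4,4}$, and so fixes four disjoint edges. Thus there are three real conjugates
in $(-1,1)$ that are not neighbours. Their product has modulus at least
$1/\al>1/3$, so they contribute at most $(1-3^{-2/3})^3<1/7$ to $D$. By
\eqref{triple},
\[
D<8\cdot(2/9)^3\cdot\tfrac17\cdot2^6=4096/5103<1 .
\]

Suppose instead that it fixes both ends. Then in each outer relation the set
$\{a,b,c\}$ is closed under complex conjugation, so we may assume that $a$ is
real. The numbers $\eps_1=1-a$, $\eps_2=1-\re b$ and $\eps_3=1-\re c$ have sum
$3-\al<1/12$. By \eqref{disc}, the left side of \eqref{triple} is at most
\[
2\eps_1\cdot8\sqrt{\eps_2\eps_3}\le8\eps_1(\eps_2+\eps_3)\le2(3-\al)^2<1/72 .
\]
Hence $D<8\cdot72^{-2}\cdot2^9<1$, again a contradiction.

\subsection*{Degree $16$ with $k=1$}
The four relations now partition the conjugates. The stabilizer of a relation is
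transitive on its four conjugates, which rules out the second equation in
\eqref{four}. Let $\al=a+b+c$ be the outer relation. The set $\{a,b,c\}$ is closed
under complex conjugation and lies in the right half-plane, so $abc=m>0$. The
outer relation has $|\Delta|<72m^2$, and the other three have $|\Delta|\le1/4$.
Together with \eqref{orbit}, this gives
\begin{equation}\label{tight}
\prod|\Delta|<\frac98,\qquad m>\sqrt{\frac89}>\frac{16}{17},\qquad
|\Delta|>\frac29\ \text{ for each inner relation.}
\end{equation}

Consider the third equation in \eqref{four}. The conjugates in each relation are
the roots of a polynomial $x^4+px^2+qx+r$, and the four values of $r^2+q$ are
conjugate algebraic integers. For an inner relation, $|r^2+q|<1$ by
\eqref{basic}. The outer polynomial is $(x-\al)(x^3+\al x^2+tx+m)$. As in
\eqref{cubic}, $t=\al m+\theta(1-m^2)$ with $-1<\theta<1$, and so
\[
r^2+q=m-\al(1-m)\bigl(\al m+\theta(1+m)\bigr).
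\]
The last bracket lies in $(0,5)$, and $\al(1-m)<3/17$. Hence $0<r^2+q<1$. This
gives $0<\|r^2+q\|<1$, which is impossible.

Finally, consider the first equation. Each relation consists of two pairs of
conjugates with a common sum $u$ and with products $\be,\be'$. We have
$\Delta^2=u^2(\be\be')^4\delta$, where
\[
\delta=(\be-\be')^2=(\be+\be')^2-4\be\be' .
\]
The product of the four values of $\delta$ is an integer dividing
$\prod\Delta^2$, so it is $\pm1$, by \eqref{tight}. As in Stickelberger's
congruence for discriminants, it is congruent modulo $4$ to the square of the
integer $\prod(\be+\be')$. Hence it equals $1$.

In the outer relation, let $-a$ be the partner of $\al$. Then $a$ is real,
$\be=-\al a\in(-3,0)$ and $\be'=m/a\in(16/17,1)$. So
\[
\delta>0,\qquad 0<(1-\be)(1-\be')<4/17 .
\]
Complex conjugation fixes one or three of the inner relations, and two relations
that it swaps contribute a positive factor to $\prod\delta$. So some fixed inner
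relation has $\delta>0$. For this relation $u,\be,\be'$ are real, say
$\be<\be'$. By \eqref{pair}, $|u|(\be'-\be)<|u|(1-\be)<1-\be^2$, and so
\[
2/9<|\Delta|<(\be')^2\be^2(1-\be^2).
\]
It follows that $(\be')^2>8/9$ and $\be^2<2/3$. As $\be'>\be$, we get
$\be'>16/17$, and $0<(1-\be)(1-\be')<2/17$. For the two remaining relations,
$0<|(1-\be)(1-\be')|<4$. The product of the four values of $(1-\be)(1-\be')$ is
therefore a non-zero integer of modulus less than $128/289$. This contradiction
completes the proof of Theorem~\ref{reduce}. \qed

\subsection*{What is left to the computer}
Theorem~\ref{main} follows from Theorem~\ref{reduce} and one finite statement:
\begin{quote}
For $d\in\{8,9,10,12\}$, no Pisot number of degree $d$ in $(\tau^{d/8},3)$ has
four distinct conjugates satisfying one of the equations \eqref{four}.
\end{quote}
This statement is not proved here. It is part of the computation in
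\cite[Section~5]{DHJ}, where the four degrees contribute $2\,069$, $5\,555$,
$9\,937$ and $40\,812$ Pisot numbers, respectively.

\smallskip
\noindent\emph{Remark.} The estimates of Lemma~\ref{key} alone cannot exclude
$d=12$. Let $\rho=2.2469\dots$ be the Pisot root of $x^3-2x^2-x+1$, and define
$z$ by $\rho+(-1)=z+1/z$. This is a four term equation in algebraic integers with
$\Delta\ne0$. All conjugates of $\rho-1$ lie in $(-2,2)$, so all conjugates of $z$
have modulus $1$. Thus a term lies outside the closed unit disc for exactly one
third of the embeddings, which is the proportion of outer relations when $d=12$.

\begin{thebibliography}{99}

\bibitem{BDJ1}
{\sc \v Z.~Baron\.enas, P.~Drungilas and J.~Jankauskas,}
\emph{Linear relations of four conjugates of an algebraic number,}
Canad. Math. Bull. {\bf 69} (2026), 299--314.

\bibitem{BDJ2}
{\sc \v Z.~Baron\.enas, P.~Drungilas and J.~Jankauskas,}
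\emph{No three algebraic conjugates of degree sixteen sum to zero,}
preprint, 2026, arXiv:2608.03583.

\bibitem{BZ}
{\sc F.~Beukers and D.~Zagier,}
\emph{Lower bounds of heights of points on hypersurfaces,}
Acta Arith. {\bf 79} (1997), 103--111.

\bibitem{DHJ}
{\sc A.~Dubickas, K.G.~Hare and J.~Jankauskas,}
\emph{No two non-real conjugates of a Pisot number have the same imaginary part,}
Math. Comp. {\bf 86} (2017), 935--950. Section numbers, counts and timings are
quoted from arXiv:1410.1600.

\bibitem{DS}
{\sc A.~Dubickas and C.J.~Smyth,}
\emph{On the lines passing through two conjugates of a Salem number,}
Math. Proc. Camb. Phil. Soc. {\bf 144} (2008), 29--37.

\bibitem{GIP}
{\sc J.~Garza, M.I.M.~Ishak and C.~Pinner,}
\emph{On the product of heights of algebraic numbers summing to real numbers,}
Acta Arith. {\bf 142} (2010), 51--58.

\bibitem{HS}
{\sc G.~H\"ohn and N.-P.~Skoruppa,} \emph{Un r\'esultat de Schinzel,}
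J. Th\'eor. Nombres Bordeaux {\bf 5} (1993), 185.

\bibitem{kurb}
{\sc V.A.~Kurbatov,}
\emph{Galois extensions of prime degree and their primitive elements,}
Soviet Math. (Izv. VUZ) {\bf 21} (1977), 49--52.

\bibitem{mig}
{\sc M.~Mignotte,} \emph{Sur les conjugu\'es des nombres de Pisot,}
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984), 21.

\bibitem{sam}
{\sc C.L.~Samuels,}
\emph{Lower bounds on the projective heights of algebraic points,}
Acta Arith. {\bf 125} (2006), 41--50.

\bibitem{smy1}
{\sc C.J.~Smyth,} \emph{The conjugates of algebraic integers,}
Amer. Math. Monthly {\bf 82} (1975), 86.

\bibitem{smy2}
{\sc C.J.~Smyth,} \emph{Conjugate algebraic numbers on conics,}
Acta Arith. {\bf 40} (1982), 333--346.

\bibitem{wie}
{\sc H.~Wielandt,} \emph{Primitive Permutationsgruppen vom Grad $2p$,}
Math. Z. {\bf 63} (1956), 478--485.

\bibitem{zag}
{\sc D.~Zagier,} \emph{Algebraic numbers close to both $0$ and $1$,}
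Math. Comp. {\bf 61} (1993), 485--491.

\end{thebibliography}
\end{document}
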